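# Late-time dynamics of a plane-symmetric gravitational field coupled to a general nonlinear sigma model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The plane-symmetric Einstein equations with a nonlinear sigma model (NSM) as source are studied for spatially periodic fields in the expanding direction, with no symmetry assumed of the target space. All solutions are shown to be future causally geodesically complete. For targets of bounded geometry, every solution whose energy tends to zero splits into two travelling waves and a slowly moving centre. In the time $\ln t$ the centre obeys, with error $O(t^{-1/2})$, a finite-dimensional conservative system: that of a particle with two spins coupled to the curvature of the target. The functional parameter solutions are its spinless orbits. For a two-component NSM the Gauss curvature acts as both a magnetic field and a potential, and it can trap the field forever.

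## 1 Introduction

Chervon and Shabalkin [1], continuing [2], wrote the plane-symmetric Einstein equations with an NSM source as the equations of one larger sigma model. They integrated several two-component cases by the functional parameter method, in which all fields depend on a single solution $\xi$ of the flat wave equation. The fields then run along a geodesic of the target, as they also do in the recent exact solutions of [3]. The question treated here is what replaces this geodesic for a general periodic solution.

The closest result is due to Ringström [4] (see also [5]). In vacuum the target is the hyperbolic plane. He proved that the energy decays like $1/t$, that inhomogeneous solutions are future complete, and that the field approaches a point or a curve of constant geodesic curvature. His decay estimate covers a class of targets $dP^2+g_{ij}(P)dQ^idQ^j$, while his description of the motion rests on the Noether charges of the hyperbolic plane. Weakly regular vacuum solutions were treated in [6], small Einstein–Maxwell data in [7], and global existence with string-motivated matter in [8]. A general target has no Noether charges, and we know of no earlier description of the motion in that case.

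Our main result, Theorem 2, supplies it. The limit system contains a force depending on $\nabla R$, which vanishes on every symmetric space. We borrow the corrected energy from [4] and use classical averaging [9].

### 1.1 The generalized NSM in areal coordinates

We take the cosmological case, in which the area element $\xi$ of the symmetry orbits serves as the time $t$:

$$ds^2=e^{\phi}(-dt^2+dz^2)+t\,\mu_{ab}\,dx^adx^b,\qquad \det\mu=1. \tag{1}$$

The matrices $\mu$ form the hyperbolic plane $\mathbb H^2$, with $|d\mu|^2=\frac12\operatorname{tr}(\mu^{-1}d\mu)^2$. The chiral field $\Phi$ takes values in a complete Riemannian manifold $(\Sigma,h)$, and $\mathrm{Ric}=\Phi^*h$. Put

$$u=(\mu,\Phi),\qquad N=\mathbb H^2\times(\Sigma,2h),\qquad \partial_\pm=\partial_t\pm\partial_z,\qquad U_\pm=\partial_\pm u.$$

With $D$ the covariant derivative along $u$, the field equations reduce to (cf. [1, 4])

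$$D_tu_t+t^{-1}u_t=D_zu_z, \tag{2}$$

$$\partial_\pm\phi=-\frac1{2t}+\frac t2|U_\pm|^2. \tag{3}$$

Eq. (2) implies that (3) is integrable. The $z$-independent solutions of (2) are $u=c(\ln t)$ with $c$ a geodesic. These are the functional parameter solutions.

All solutions below are smooth, and $u$ is $2\pi$-periodic in $z$. A bar denotes the mean over a period, and $\|\cdot\|$ is the mean-square norm. The function $\phi$ is periodic when the conserved momentum $t\,\overline{\langle u_t,u_z\rangle}$ vanishes, but we do not need this. The energy satisfies

$$E=\tfrac12\left(\|u_t\|^2+\|u_z\|^2\right),\qquad \dot E=-\|u_t\|^2/t, \tag{4}$$

so it decreases to a limit $E_\infty$.

From Sec. 2.2 on, $N$ may be any $n$-dimensional manifold of *bounded geometry*. This means that it is complete, has positive injectivity radius, and has bounded $R$, $\nabla R$, $\nabla^2R$. Any compact or homogeneous $\Sigma$ qualifies. Eq. (2) splits on products, so the results also apply to $\mu$ and $\Phi$ separately.

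The general case is treated in Sec. 2 and the two-component NSM in Sec. 3.

## 2 Generalization of the functional parameter method

We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and write $R(X\wedge Y)=R(X,Y)$. For a skew operator $B$, put $\langle B,X\wedge Y\rangle=\langle BX,Y\rangle$.

A *state* consists of a point $\gamma\in N$, a vector $p\in T_\gamma N$, and two $2\pi$-periodic loops $f_\pm$ in $T_\gamma N$ of mean zero. Its spins and potential are

$$S_\pm=\overline{f_\pm\wedge f_\pm'},\qquad V=-\langle R(S_+),S_-\rangle .$$

Define $\operatorname{grad}V$ by $\langle\operatorname{grad}V,Y\rangle=-\langle(\nabla_YR)(S_+),S_-\rangle$. The *limit system*, in the time $s=\ln t$, is

$$\frac{d\gamma}{ds}=p,\qquad \frac{Dp}{ds}=-R(S_++S_-)\,p-\operatorname{grad}V,\qquad \frac{Df_\pm}{ds}=-R(S_\mp)f_\pm . \tag{5}$$

The first force has the Mathisson–Papapetrou form [10]. The last equation rotates $S_\pm$ by $-R(S_\mp)$, so (5) closes on the finite-dimensional variable $Z=(\gamma,p,S_+,S_-)$.

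For skew $B$ we have $\langle B,BX\wedge Y+X\wedge BY\rangle=0$, so the rotation of the spins does not change $V$. Hence (5) conserves $|S_\pm|$ and

$$H=\tfrac12|p|^2+V. \tag{6}$$

To derive (5) from (2) we have to

- continue the solution to $t=\infty$ and bound its oscillating part;
- average the equations over the oscillations;
- show that the momentum $p$ of the centre stays bounded.

### 2.1 Global existence and completeness

With $\Psi_\pm=\sqrt t\,U_\pm$, Eq. (2) reads

$$D_\mp\Psi_\pm=-\frac1{2t}\Psi_\mp . \tag{7}$$

Let $M(t)=\max_\pm\sup_z|\Psi_\pm|$. Integration along characteristics and Grönwall's lemma give $M(t)\le M(T)\sqrt{t/T}$ for $t\ge T$. So $u$ is uniformly Lipschitz and, $N$ being complete, stays in a compact set on bounded time intervals. The standard continuation criterion for semilinear wave equations then gives existence for all later times, as in [4].

Consider a future-directed causal geodesic of (1) with affine parameter $\tau$ and conserved momenta $k_a$. Put

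$$\mathcal E=e^\phi\frac{dt}{d\tau},\qquad \beta=\frac{dz}{dt},\qquad Q=\nu+t^{-1}\mu^{ab}k_ak_b,$$

where $\nu=1$ in the timelike case and $\nu=0$ in the null case. The mass shell condition and Hamilton's equations give

$$e^\phi Q=(1-\beta^2)\mathcal E^2,\qquad \frac{d\mathcal E}{d\tau}=\tfrac12(\phi_tQ+\partial_tQ).$$

The eigenvalues of $\mu^{-1}\mu_t$ are $\pm|\mu_t|$, so $\partial_tQ\le|u_t|Q\le\frac12(|U_+|+|U_-|)Q$. Using (3),

$$\begin{aligned}
\frac d{dt}\ln\frac{d\tau}{dt}
&\ge\frac{1+\beta^2}2\phi_t+\beta\phi_z-\frac{1-\beta^2}4\left(|U_+|+|U_-|\right)\\
&=\frac1{8t}\sum_\pm\Big(t(1\pm\beta)|U_\pm|-(1\mp\beta)\Big)^2-\frac{1+\beta^2}{2t}\ \ge\ -\frac1t .
\end{aligned}$$

Thus $t\,d\tau/dt$ is nondecreasing. Since $t\to\infty$ along an inextendible causal geodesic, $\tau\to\infty$ too.

**Theorem 1.** *For every complete target $\Sigma$ and all data, the solution exists for all later $t$, and (1) is future causally geodesically complete.*

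An almost-monotonicity formula with error terms was used for the vacuum case in [6]. Completing the square removes any need for decay estimates.

### 2.2 The centre of the field

Suppose that $E\le\epsilon_0$ at some time, and hence at all later times. Here $\epsilon_0>0$ is small and depends only on $N$. The loop $u(t,\cdot)$ has length at most $2\pi\|u_z\|$. It therefore has a unique nearby centre of mass $\gamma(t)$, smooth in $t$ [11]:

$$u=\exp_\gamma w,\qquad \bar w=0,\qquad \sup|w|\le C\|u_z\|.$$

Take a parallel orthonormal frame along $\gamma$, and extend it by parallel transport along the geodesics $r\mapsto\exp_\gamma(rw)$. All vectors now become elements of $\mathbb R^n$. For $\alpha\in\{t,z,+,-\}$, let $\psi_\alpha$ be the components of $\partial_\alpha u$, and write $D_\alpha=\partial_\alpha+A_\alpha$. Put $v=\dot\gamma$ and $w_\alpha=\partial_\alpha w$. Also put $\gamma_t=\gamma_\pm=v$, $\gamma_z=0$ and $b_\alpha=|\gamma_\alpha|+|w_\alpha|$.

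The Jacobi field $J_\alpha=\partial_\alpha\exp_\gamma(rw)$ and the connection satisfy

$$\partial_r^2J_\alpha=R_r(w,J_\alpha)w,\quad J_\alpha(0)=\gamma_\alpha,\quad \partial_rJ_\alpha(0)=w_\alpha,\qquad A_\alpha=\int_0^1R_r(w,J_\alpha)\,dr .$$

Here $R_r=R+r\nabla_wR+O(|w|^2)$ is the curvature along the geodesic, and $R$, $\nabla R$ are evaluated at $\gamma$. Hence $J_\alpha=\gamma_\alpha+rw_\alpha+O(|w|^2b_\alpha)$, and

$$\psi_\alpha=\gamma_\alpha+w_\alpha+O(|w|^2b_\alpha), \tag{8}$$

$$A_\alpha=R\big(w,\gamma_\alpha+\tfrac12w_\alpha\big)+(\nabla_wR)\big(w,\tfrac12\gamma_\alpha+\tfrac13w_\alpha\big)+O(|w|^3b_\alpha). \tag{9}$$

It follows from (8) and $\bar w_t=0$ that $b_\alpha\le C(|\psi_\alpha|+|\gamma_\alpha|)$ and $|v|\le C\|\psi_t\|$. Eq. (2) becomes

$$\partial_t\psi_t+t^{-1}\psi_t=\partial_z\psi_z+\mathcal N,\qquad \mathcal N=A_z\psi_z-A_t\psi_t=-\tfrac12\sum_\pm A_\pm\psi_\mp . \tag{10}$$

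### 2.3 Decay of the oscillations

Put

$$m=\overline{\psi_t},\qquad \tilde E=E-\tfrac12|m|^2=\tfrac12\left(\|\psi_t-m\|^2+\|\psi_z\|^2\right),\qquad \Gamma=\overline{w\cdot\psi_t}.$$

Since $\bar w=0$, we have $|\Gamma|\le C\tilde E$. Also $\sup|w|^2\le C\tilde E$. By (8)–(10),

$$\begin{aligned}
\dot\Gamma&=\overline{w_t\cdot(\psi_t-m)}-\overline{w_z\cdot\psi_z}-\Gamma/t+\overline{w\cdot\mathcal N}\\
&=\|\psi_t-m\|^2-\|\psi_z\|^2-\Gamma/t+O(\tilde EE).
\end{aligned}$$

With (4), the corrected energy $F=tE+\Gamma/2$ therefore obeys

$$\dot F=-\tfrac12|m|^2+O\big(\tilde E\,(t^{-1}+E)\big). \tag{11}$$

For large $t$ we have $tE/2\le F\le2tE$, so $\dot F\le C(t^{-2}+E/t)F$. Choose $\epsilon_0$ with $C\epsilon_0\le\frac12$. Then $F=O(t^{1/2})$ and $E=O(t^{-1/2})$. Now $E/t$ is integrable, and the same inequality shows that $F$ is bounded:

$$E=O(1/t). \tag{12}$$

We also need a rough pointwise bound. On the characteristic $z=\eta-t$, for $T\le t\le T+\pi$, Eq. (7) gives

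$$|\Psi_-|(t,\eta-t)\le|\Psi_-|(T,\eta-2t+T)+CM(T)/T .$$

The argument $\eta-2t+T$ runs over a full period, and $\|\Psi_-\|$ is bounded by (12). So the integral of $|\Psi_-|$ along this segment is at most $C+CM(T)/T$. Insert this in the equation for $\Psi_+$, and repeat with the signs exchanged. The result is $M(T+\pi)\le(1+CT^{-2})M(T)+C/T$, whence

$$M=O(\ln t). \tag{13}$$

### 2.4 The averaged equations

Let $t\ge1$, and put

$$\varepsilon=t^{-1/2},\qquad p=tm,\qquad P=1+|p|,\qquad \Lambda=1+M.$$

We write $O^*(g)$ for a quantity bounded, uniformly in $z$, by $C\Lambda^kg$, where $C$ and $k$ depend only on $N$. Thus $w$, $v$, $w_\alpha$, $\psi_\alpha$ are $O^*(\varepsilon)$, while $A_\alpha=O^*(\varepsilon^2)$ and $P=O^*(\varepsilon^{-1})$.

Let $\Pi$ subtract the mean in $z$. Define mean-zero profiles $\chi_\pm(t,\eta)$ by

$$\chi_\pm(t,t\pm z)=\tfrac12\sqrt t\;\Pi\psi_\pm(t,z).$$

Let $f_\pm$ be their mean-zero primitives in $\eta$, and put $q=f_++f_-$. In each formula a profile with the sign $\pm$ is evaluated at $\eta_\pm=t\pm z$.

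By (8), $\overline{\psi_\pm}=v+O^*(\varepsilon^3)$. Up to errors $O^*(\varepsilon^3)$ we thus have

$$v=\varepsilon^2p,\qquad \psi_\pm=2\varepsilon\chi_\pm+\varepsilon^2p,\qquad w_\pm=2\varepsilon\chi_\pm,\qquad w=\varepsilon q. \tag{14}$$

The last relation follows by integrating $w_z=\frac12(w_+-w_-)$. Substitution in (9) gives

$$A_\pm=\varepsilon^2R(q,\chi_\pm)+\varepsilon^3\Big(R(q,p)+\tfrac23(\nabla_qR)(q,\chi_\pm)\Big)+O^*(P\varepsilon^4). \tag{15}$$

At fixed $\eta_\pm$, Eq. (7) gives the exact relation

$$\partial_t\chi_\pm=-\tfrac12\Pi\big(A_\mp\sqrt t\,\psi_\pm\big)-\frac{\chi_\mp}{2t}.$$

The mean of (10) gives $\dot p=t\,\overline{\mathcal N}$. Inserting (14) and (15), we obtain

$$\partial_t\chi_\pm=\varepsilon^2G_\pm+O^*(P\varepsilon^3),\qquad \dot p=\varepsilon G_3+\varepsilon^2G_4+O^*(P\varepsilon^3), \tag{16}$$

where

$$\begin{aligned}
G_\pm&=-\Pi\big(R(q,\chi_\mp)\chi_\pm\big)-\tfrac12\chi_\mp,\\
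G_3&=-\sum_\pm\overline{R(q,\chi_\pm)\chi_\mp},\\
G_4&=-\sum_\pm\overline{\tfrac12R(q,\chi_\pm)p+R(q,p)\chi_\pm+\tfrac23(\nabla_qR)(q,\chi_\pm)\chi_\mp}.
\end{aligned}$$

The product $A_\pm\psi_\mp$ also contains the term $\varepsilon^5R(q,p)p$, which is quadratic in $p$. Its mean vanishes because $\bar q=0$. This is why the errors in (16) are only linear in $P$.

Freeze the slow variables $\zeta=(\chi_+,\chi_-,p,R,\nabla R)$. Since $\eta_++\eta_-=2t$, each $G(t,\zeta)$ is then $\pi$-periodic in $t$, with $G_\pm$ regarded as a function of $\eta_\pm$. Denote its average over a period by $[G]$. For a term under a bar, this is the mean over independent $\eta_+$ and $\eta_-$. For the other terms of $G_\pm$, it is the mean over $\eta_\mp$.

A monomial that is linear in the profiles of one sign has mean zero. Therefore

$$[G_\pm]=-R(S_\mp)\chi_\pm,\qquad [G_3]=0 .$$

To compute $[G_4]$, note that $\overline{f_\pm\otimes\chi_\pm}$ is antisymmetric, by integration by parts. The first and second Bianchi identities then give, for a fixed vector $X$,

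$$\overline{R(f_\pm,X)\chi_\pm}=\tfrac12R(S_\pm)X,\qquad \overline{(\nabla_{f_\pm}R)(S_\mp)\chi_\pm}=\tfrac12\operatorname{grad}V. \tag{17}$$

In each cyclic sum, two of the three terms become equal after averaging. The first formula also holds with $\nabla_YR$ in place of $R$.

The first two terms of $G_4$ thus contribute $\frac12R(S_\pm)p$ each. In the third, one $q$ must be $f_+$ and the other $f_-$. By (17),

$$\big[(\nabla_{f_\mp}R)(f_\pm,\chi_\pm)\chi_\mp\big]=\tfrac12\operatorname{grad}V,\qquad \big[(\nabla_{f_\pm}R)(f_\mp,\chi_\pm)\chi_\mp\big]=\tfrac14\operatorname{grad}V .$$

Since $2\cdot\frac23\cdot\frac34=1$, we get

$$[G_4]=-R(S_++S_-)p-\operatorname{grad}V .$$

It remains to remove the oscillating parts. Put $\tilde G(t,\zeta)=\int_0^t(G-[G])\,dt'$ with $\zeta$ frozen. This function is periodic in $t$ and polynomial in $\zeta$, with bounded coefficients when $\chi_\pm$ carry the sup norm. Only $\tilde G_4$ depends on $p$, and it does so affinely. Along the solution,

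$$\varepsilon^j(G-[G])=\frac d{dt}(\varepsilon^j\tilde G)+\frac j2\varepsilon^{j+2}\tilde G-\varepsilon^j\,\partial_\zeta\tilde G\cdot\dot\zeta. \tag{18}$$

We have $\partial_t\chi_\pm=O^*(\varepsilon^2)$ and $\dot p=O^*(\varepsilon)$. The time derivatives of $R$ and $\nabla R$ are $O(|v|)$, and $|v|$ is both $O^*(P\varepsilon^2)$ and $O^*(\varepsilon)$. Use the first of these bounds for $G_\pm$ and $G_3$, and the second for $G_4$. In each case the last two terms of (18) are $O^*(P\varepsilon^3)$.

Now define

$$\hat\chi_\pm=\chi_\pm-\varepsilon^2\tilde G_\pm=\chi_\pm+O^*(\varepsilon^2),\qquad \hat p=p-\varepsilon\tilde G_3-\varepsilon^2\tilde G_4=p+O^*(\varepsilon).$$

The $\hat\chi_\pm$ have mean zero because the $G_\pm$ do. Build $\hat f_\pm$, $\hat S_\pm$, $\hat V$, $\hat H$ from the hatted variables. In the time $s=\ln t$ we have proved

$$\begin{aligned}
d\gamma/ds&=\hat p+O^*(\varepsilon),\\
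d\hat p/ds&=-R(\hat S_++\hat S_-)\hat p-\operatorname{grad}\hat V+O^*(P\varepsilon),\\
\partial_s\hat\chi_\pm&=-R(\hat S_\mp)\hat\chi_\pm+O^*(P\varepsilon).
\end{aligned} \tag{19}$$

### 2.5 The limit system

By (13), $\Lambda=O(s)$, while $\varepsilon=e^{-s/2}$. The operators $R(\hat S_\pm)$ are skew, so (19) gives

$$\frac{d|\hat p|}{ds}\le Cs^k\big(1+e^{-s/2}|\hat p|\big).$$

Hence $P$ grows at most like a power of $s$, and all errors in (19) are integrable in $s$. The third equation then bounds $\hat\chi_\pm$ in the sup norm, so $\Lambda$ is bounded by (14).

Next, the calculation that showed (6) to be conserved gives $d\hat H/ds=O(P^2\varepsilon)$, which is integrable. Since $\hat V$ is bounded, so is $p$. All errors in (19) are therefore $O(e^{-s/2})$.

Define $O_\pm(s)\in SO(n)$ by $dO_\pm/ds=-R(\hat S_\mp)O_\pm$. Then $\partial_s(O_\pm^{-1}\hat f_\pm)=O(e^{-s/2})$ in $C^1$, so $O_\pm^{-1}\hat f_\pm$ converges.

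*Uniformity.* Suppose $\Lambda+P\le L$ at a time $t_1$ that is large in terms of $L$. Then $E(t_1)\le\epsilon_0$. As long as $\Lambda+P\le L'$, Eq. (19) shows that $\sup|\hat\chi_\pm|$ and $\hat H$ change by at most $C(L')t_1^{-1/2}$. For $t_1$ large this yields $\Lambda+P\le C_0L^2$, with $C_0$ independent of $L'$. Take $L'=2C_0L^2$. By continuity the bound holds for all $t\ge t_1$, and all constants depend only on $L$ and $N$.

This applies in particular to the data

$$w=\varepsilon(f_+^0+f_-^0),\qquad \psi_t=\varepsilon^2p^0+\varepsilon\big(f_+^{0\,\prime}+f_-^{0\,\prime}\big)\qquad\text{at } t=t_1,$$

built from any state $(\gamma^0,p^0,f^0_\pm)$ with smooth loops. By (8), their hatted variables differ from this state by $O(t_1^{-1/2})$.

*Comparison with exact orbits.* Give the bundle $TN\oplus\Lambda^2TN\oplus\Lambda^2TN$ its complete Sasaki metric, and let $\varphi_s$ be the flow of (5) on it. The set

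$$\mathcal P_\lambda=\{|S_\pm|<\lambda,\ |H|<\lambda^2\}$$

is invariant, and $|p|\le C\lambda$ on it. By bounded geometry, the covariant derivative of the vector field is bounded on $\mathcal P_1$ by some $\kappa_N>0$. The system is invariant under $(p,S_\pm,s)\mapsto(\lambda p,\lambda S_\pm,s/\lambda)$. Hence

$$\|d\varphi_s\|\le C_\lambda e^{\kappa|s|}\quad\text{on }\mathcal P_\lambda,\qquad \kappa=\kappa_N\lambda .$$

Let $Z(s)=(\gamma,\hat p,\hat S_+,\hat S_-)$ lie in $\mathcal P_\lambda$ for $s\ge s_1$. By (19), the curve $\sigma\mapsto\varphi_{s-\sigma}Z(\sigma)$ has speed at most $Ce^{\kappa|s-\sigma|-\sigma/2}$. Its length over $[s_1,s]$ is at most $Ce^{\kappa(s-s_1)-s_1/2}$.

If $\kappa<\frac12$, its length over $[s,\infty)$ is at most $Ce^{-s/2}$. It then has an endpoint $Z_\infty(s)$, and $Z_\infty(s)=\varphi_sZ_\infty(0)$ by continuity of the flow.

Dropping the hats, we have proved the main result.

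**Theorem 2.** *Let $N$ have bounded geometry. There are $\epsilon_0,\kappa_N>0$ such that the following holds for every solution of (2) with $E_\infty<\epsilon_0$.*

*(a) For large $t$ there is a state $(\gamma,p,f_\pm)(t)$, with $|p|$ and $\|f_\pm\|_{C^1}$ bounded, such that uniformly in $z$*

$$\begin{aligned}
\exp_\gamma^{-1}u&=t^{-1/2}\big(f_+(t,t+z)+f_-(t,t-z)\big)+O(t^{-3/2}),\\
U_\pm&=2t^{-1/2}f_\pm'(t,t\pm z)+t^{-1}p+O(t^{-3/2}),
\end{aligned}$$

*where $U_\pm$ is parallel transported to $\gamma$. This state satisfies (5) with errors $O(t^{-1/2})$, the last equation holding in $C^1$.*

*(b) $H$ and $|S_\pm|$ converge at the rate $t^{-1/2}$. In a parallel frame, $f_\pm=O_\pm(t)f_\pm^\infty+O(t^{-1/2})$ in $C^1$, with fixed loops $f_\pm^\infty$ and rotations $O_\pm(t)$.*

*(c) Let $\lambda$ exceed the limits of $|S_\pm|$ and $|H|^{1/2}$, and put $\kappa=\kappa_N\lambda$. For every large $t_1$, the variable $Z$ stays within $Ct_1^{-1/4}$ of an exact orbit of (5) throughout $t_1\le t\le t_1^{1+1/(4\kappa)}$. If $\kappa<\frac12$, it is within $O(t^{-1/2})$ of a single exact orbit for all large $t$.*

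*(d) Conversely, every state with smooth loops is attained, up to $O(t_1^{-1/2})$, at any sufficiently large time $t_1$ by a solution for which (a)–(c) hold on $[t_1,\infty)$ with constants independent of $t_1$.*

### 2.6 Solutions with arbitrary data

*The case $E_\infty<\epsilon_0$.* We now know that $m=O(1/t)$. So (11) gives $\dot F=O(t^{-2})$, and

$$tE=\phi_1+O(1/t)$$

for a constant $\phi_1\ge0$. We show that $\phi_1>0$ unless $u$ is independent of $z$.

By (8), $\|w_t\|\le C\tilde E^{1/2}$. By (9), $A_t=R(w,v)+O(|w||w_t|+|w|^2|v|)$, and $R(w,v)$ has mean zero. Thus

$$|\overline{A_t}|+\|A_z\|\le C\tilde E,\qquad \|A_t\|\le C(\tilde EE)^{1/2}.$$

Writing $\psi_t=m+(\psi_t-m)$, we obtain $|\overline{\mathcal N}|\le C\tilde EE^{1/2}$.

The function $\tilde F=F-\frac t2|m|^2=t\tilde E+\Gamma/2$ is comparable to $t\tilde E$ for large $t$. By (10) and (11),

$$\frac{d\tilde F}{dt}=-t\,m\cdot\overline{\mathcal N}+O(\tilde E/t)=O(t^{-3/2}\tilde F).$$

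So either its limit $\phi_1$ is positive, or $\tilde E$ vanishes at some time. In the latter case the data at that time are independent of $z$, and by uniqueness so is $u$.

*Cocompact targets.* Suppose the isometry group of $N$ acts cocompactly. By (4), $\int\|u_t\|^2\,dt/t<\infty$, so there are $t_j\to\infty$ with $\int_{t_j}^{t_j+1}\|u_t\|^2dt\to0$.

Choose isometries $I_j$ such that the uniformly Lipschitz maps $u_j(t,z)=I_ju(t_j+t,z)$, $0\le t\le1$, stay in one compact set. A subsequence converges uniformly to a loop $c(z)$.

Embed $N$ isometrically in a Euclidean space, with second fundamental form $\mathrm{II}$. Then

$$\partial_t^2u_j+\frac{\partial_tu_j}{t_j+t}-\partial_z^2u_j=\mathrm{II}(\partial_tu_j,\partial_tu_j)-\mathrm{II}(\partial_zu_j,\partial_zu_j),$$

and the right side is bounded. Multiply by $\theta(t)(u_j-c)$, with a cutoff $\theta\ge0$ supported in $(0,1)$, and integrate by parts. This gives $\iint\theta\,\partial_zu_j\cdot\partial_z(u_j-c)\to0$. Together with weak convergence, it shows that $\partial_zu_j\to c'$ in $L^2_{\rm loc}$. Hence $c''=\mathrm{II}(c',c')$ and $\frac12\|c'\|^2=E_\infty$.

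*Nonpositive curvature.* Suppose instead that $N$ is simply connected with nonpositive curvature. Let $\mathcal G(t)$ be the mean over $z$ and $z'$ of $\frac12d^2(u(t,z),u(t,z'))$. The loops have bounded length, so $\mathcal G$ and $\dot{\mathcal G}$ are bounded.

The Hessian of $\frac12d^2$ is bounded at bounded distance, and in each variable separately it is at least the metric. Using (2) and integrating by parts,

$$\ddot{\mathcal G}+\dot{\mathcal G}/t\le C\|u_t\|^2-2\|u_z\|^2 .$$

Divide by $t$ and integrate. With (4) this gives $\int E\,dt/t<\infty$, so $E_\infty=0$.

Finally, by (3) the mean of $\phi$ over $0\le z\le2\pi$ has derivative $tE-1/(2t)$, and the oscillation of $\phi$ there is at most $2\pi tE$. Collecting these facts gives the following.

**Theorem 3.** *If $N$ has bounded geometry, exactly one of the following holds, uniformly for $0\le z\le2\pi$.*

1. *$u=c(\ln t)$ is a functional parameter solution, and $\phi=\frac12(|c'|^2-1)\ln t+\phi_0$.*
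2. *$E=\phi_1/t+O(t^{-2})$ and $\phi=\phi_1t+O(\ln t)$ with $\phi_1>0$, and Theorem 2 applies.*
3. *$E_\infty\ge\epsilon_0$ and $\phi=\frac12E_\infty t^2+o(t^2)$.*

*Case 3 is impossible if $N$ is simply connected with nonpositive curvature. If the isometry group acts cocompactly, then in case 3 a sequence of loops $u(t_j,\cdot)$ converges, modulo isometries, to a closed geodesic of energy $E_\infty$.*

Case 3 does occur, since $u=c(z)$ solves (2) for any closed geodesic $c$. Its subsequential description parallels a result of [12] for time-independent damping.

The solutions of [1] allow a term $\phi_1\xi$ in $\phi$. The constraints (3) exclude this term for homogeneous fields. Case 2 shows that waves generate it.

## 3 Asymptotic solutions for two-component models

Let $(\Sigma,2h)$ be an oriented surface of bounded geometry, with Gauss curvature $K$ and rotation $J$ through a right angle. We apply Theorem 2 to $\Phi$ alone. If a periodic $\phi$ is wanted, the momentum of $\Phi$ can be cancelled by a gravitational wave in $\mu$.

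Here $S_\pm=a_\pm\,e_1\wedge e_2$, where $\pi a_\pm$ is the signed area enclosed by $f_\pm$. Since $R(e_1,e_2)=-KJ$, the $a_\pm$ are constants of (5), and (5) becomes

$$\frac{Dp}{ds}=(a_++a_-)K\,Jp-a_+a_-\operatorname{grad}K,\qquad H=\tfrac12|p|^2+a_+a_-K. \tag{20}$$

The profile $f_\pm$ turns with angular velocity $a_\mp K$. The centre thus moves like a charged particle in the magnetic field $(a_++a_-)K$ and the potential $a_+a_-K$. We list the main cases.

**1.** *Flat target.* This includes cases 1 and 3 of [1]. The orbits of (20) are geodesics, so the functional parameter solutions give the leading motion even in the presence of waves.

**2.** *Constant curvature.* The speed $|p|$ is constant, and a moving centre has constant geodesic curvature $(a_++a_-)K/|p|$. For $K=-1$ the orbits are points, circles, horocycles, geodesics and equidistant curves. This is the list found in [4].

**3.** *Surface of revolution*, $2h=d\sigma^2+r(\sigma)^2d\rho^2$, with $K=-r''/r$. Put $a=a_++a_-$. Taking the product of (20) with $\partial_\rho$ gives a second integral $\ell$, and the system reduces to quadratures:

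$$r^2\frac{d\rho}{ds}=\ell-ar',\qquad \frac12\Big(\frac{d\sigma}{ds}\Big)^2+\frac{(\ell-ar')^2}{2r^2}-a_+a_-\frac{r''}r=H .$$

For $a_\pm=0$ these are the geodesic quadratures of case 2.1 of [1].

**4.** *Variable curvature.* Two effects appear that are absent when $K$ is constant.

First, suppose that the limit of $a_+a_-$ is nonzero and that $\Phi$ converges to a point. Since $\gamma$ converges and $Dp/ds$ is bounded, $p\to0$. By Theorem 2(a), $Dp/ds$ then tends to $-a_+a_-\operatorname{grad}K$, which must vanish. So *the limit point is a critical point of $K$*.

Second, let $\Omega\subset\Sigma$ be a relatively compact domain containing a point $\gamma^0$ with $K(\gamma^0)<\min_{\partial\Omega}K$. Choose a state at $\gamma^0$ with $a_+a_->0$, and with $p^0$ so small that

$$H<a_+a_-\min_{\partial\Omega}K .$$

For the solutions of Theorem 2(d), $H$ and $a_\pm$ change by only $O(t_1^{-1/2})$ on $[t_1,\infty)$. For large $t_1$ the inequality therefore persists, and $\gamma$ never reaches $\partial\Omega$. The conditions used in the uniformity argument of Sec. 2.5 are open in the $C^1\times C^0$ topology of the data. Hence *an open set of solutions remains trapped forever in this well of the curvature*, although the NSM has no potential. Taking $a_+a_-<0$ traps the field around maxima of $K$ in the same way.

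## 4 Conclusions

The functional parameter solutions of [1] are the spinless orbits of system (5). This system governs all periodic solutions with decaying energy, for any target of bounded geometry. It explains the vacuum curves of [4] as magnetic orbits, and it yields trapping when the curvature varies. Future completeness holds for all data and all complete targets.

Two questions remain open. When $\kappa\ge\frac12$ we compare the solution with exact orbits only on intervals $[t_1,t_1^{1+1/(4\kappa)}]$, and we do not claim that a single orbit serves for all time. In case 3 of Theorem 3, convergence to a closed geodesic is shown only along a sequence of times.

## References

1. S.V. Chervon and D.Yu. Shabalkin, "A plane-symmetric gravitational field with matter as a generalized nonlinear sigma model", arXiv preprint (July 2000).
2. S.V. Chervon and A.G. Muslimov, *Phys. Lett. A* **142**, 14 (1989).
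3. D.S. Pereira, F.S.N. Lobo and J.P. Mimoso, "A Buchdahl solution generator for Einstein-sigma gravity and multiscalar-tensor gravity", arXiv:2608.20180.
4. H. Ringström, "On a wave map equation arising in general relativity", *Commun. Pure Appl. Math.* **57**, 657 (2004).
5. B.K. Berger, "Asymptotic behavior of a class of expanding Gowdy spacetimes", gr-qc/0207035.
6. P.G. LeFloch and J. Smulevici, "Weakly regular $T^2$-symmetric spacetimes. The future causal geometry of Gowdy spaces", arXiv:1403.6252.
7. H. Ringström, "On the $T^3$-Gowdy symmetric Einstein–Maxwell equations", *Ann. Henri Poincaré* **7**, 1 (2006).
8. M. Narita, gr-qc/0210088 and gr-qc/0310104.
9. N.N. Bogoliubov and Yu.A. Mitropolsky, *Asymptotic Methods in the Theory of Non-Linear Oscillations*, Gordon and Breach, 1961.
10. M. Mathisson, *Acta Phys. Polon.* **6**, 163 (1937); A. Papapetrou, *Proc. Roy. Soc. A* **209**, 248 (1951).
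11. H. Karcher, "Riemannian center of mass and mollifier smoothing", *Commun. Pure Appl. Math.* **30**, 509 (1977).
12. J.-M. Coron, J. Krieger and S. Xiang, "Wave maps from circle to Riemannian manifold: global controllability is equivalent to homotopy", arXiv:2509.12779.
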